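\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\title{The vanishing dissipation limit for the Navier--Stokes--Fourier system:
sharp rates and the necessity of path dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convergence of weak solutions of the Navier--Stokes--Fourier system, with complete slip, to classical Euler flows. Let $\nu$, $\omega$, $a$ be the viscosity, heat conductivity and radiation parameters. The theorems of Feireisl and of Feireisl, Klingenberg and Markfelder require $\omega=o(\nu^{3/2})$ and $\nu^2\lesssim a=o(\nu^{3/2})$. We prove convergence in a much larger region. It includes every fixed Prandtl number and, for well-prepared data, a small fixed radiation constant. Dissipation contributes $O(\nu^{3/2}+\omega^{3/2})$ to the relative energy, and both exponents are optimal. We also show that some restriction on the parameters is necessary. Along certain paths, for bounded smooth data that converge in energy, all weak solutions remain asymptotically at rest while the Euler flow moves.
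\end{abstract}

\section{The problem and the known results}

\subsection{Setting}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with outer normal $n$, and let $a,\nu,\omega\in(0,1]$ and $\lambda\in[0,1]$. We use the constitutive class of Feireisl \cite{F}. The pressure, and the internal energy and entropy \emph{per unit volume}, are
\[
p_a=\vt^{5/2}P(Z)+\tfrac a3\vt^4,\qquad
e_a=\tfrac32\vt^{5/2}P(Z)+a\vt^4,\qquad
S_a=\rho\, s(Z)+\tfrac{4a}3\vt^3,\qquad Z=\rho\vt^{-3/2}.
\]
Thus $p_0,e_0,S_0$ are the molecular parts. Here $P\in C^1[0,\infty)\cap C^5(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\[
0<\tfrac53P-ZP'\le CZ,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad
s'=-\frac32\,\frac{\frac53P-ZP'}{Z^2},\qquad s(\infty)=0 .
\]
Write $\DD u=\frac12(\nabla u+\nabla u^{t})-\frac13(\dv u)\mathbb I$. The viscous stress, heat flux and entropy production are
\[
\St=\nu\mathbb A(\vt)\nabla u:=\nu\big(2\mu(\vt)\DD u+\eta(\vt)\dv u\,\mathbb I\big),\quad
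q=-\omega\kappa(\vt)\nabla\vt,\quad
\sigma=\frac{\St:\nabla u}\vt-\frac{q\cdot\nabla\vt}{\vt^2}.
\]
The coefficients belong to $C^1[0,\infty)$ and satisfy $|\mu'|\le C$, $\mu\approx1+\vt$, $0\le\eta\le C(1+\vt)$ and $\kappa\approx1+\vt^3$.

A \emph{weak solution} on $(0,T)$, with finite-energy data $(\rho_\ini,\vt_\ini,u_\ini)$, is a triple $(\rho,\vt,u)$ with $\rho\ge0$, $\vt>0$, $u\cdot n=0$ on $\partial\Omega$, and
\[
\rho\in C_{\rm weak}([0,T];L^{5/3}),\quad \rho|u|^2+e_a\in L^\infty_tL^1_x,\quad
u,\ \vt^{3/2},\ \log\vt\in L^2_tH^1_x,\quad\sigma\in L^1_{t,x},
\]
such that for a.e.\ $\tau$
\begin{align}
\Big[\int\rho\varphi\Big]_0^\tau&=\int_0^\tau\!\!\int\rho(\partial_t\varphi+u\cdot\nabla\varphi),\label{mass}\\
\Big[\int\rho u\cdot\phi\Big]_0^\tau&=\int_0^\tau\!\!\int\Big(\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)+p_a\dv\phi-\St:\nabla\phi-\lambda u\cdot\phi\Big),\label{mom}\\
\Big[\int S_a\varphi\Big]_0^\tau&\ge\int_0^\tau\!\!\int\Big( S_a(\partial_t\varphi+u\cdot\nabla\varphi)+\frac q\vt\cdot\nabla\varphi+\sigma\varphi\Big),\label{ent}\\
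\Big[\int\big(\tfrac12\rho|u|^2+e_a\big)\Big]_0^\tau&\le-\lambda\int_0^\tau\!\!\int|u|^2 .\label{en}
\end{align}
The test functions belong to $C^1([0,T]\times\overline\Omega)$, with $\phi\cdot n=0$ on $\partial\Omega$ and with $\varphi\ge0$ in \eqref{ent}. This formulation encodes complete slip and thermal insulation. In smooth domains weak solutions exist globally: see \cite[Theorem 3.1]{FN} for $\lambda=0$ and \cite[Remark 2.2]{F} for $\lambda>0$.

The reference flow $(r,\Theta,U)\in C^1([0,T]\times\overline\Omega)$, with $r,\Theta>0$, solves the Euler system with a radiation constant $b\in[0,1]$:
\begin{equation}\label{euler}
D_tr+r\dv U=0,\quad rD_tU+\nabla\tilde p_b=0,\quad D_t\tilde S_b+\tilde S_b\dv U=0,\quad U\cdot n|_{\partial\Omega}=0 .
\end{equation}
Here $D_t=\partial_t+U\cdot\nabla$, and a tilde denotes evaluation at $(r,\Theta)$. The case studied in \cite{F} is $b=0$. The chemical potential $G=(e_a+p_a-\vt S_a)/\rho$ does not depend on $a$, and Gibbs' relation reads
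\begin{equation}\label{gibbs}
de_a=G\,d\rho+\vt\,dS_a,\qquad dp_a=\rho\,dG+S_a\,d\vt .
\end{equation}
With $w=u-U$, the relative energy of \cite{F,FN2} is
\[
\E=\E(\rho,\vt,u\,|\,r,\Theta,U)=\int_\Omega E,\qquad
E=\tfrac12\rho|w|^2+e_a-\Theta S_a-\tilde G\rho+\tilde p_a .
\]
Its initial value is denoted by $\E_\ini$.

\subsection{Previous results}
Feireisl \cite[Theorem 3.1]{F} considered smooth domains, Euler flows with compatible $H^3$ data (see \cite{S}), and bounded Navier--Stokes--Fourier data with mass bounded below. For $b=0$ and $\lambda>0$ he proved
\begin{equation}\label{old}
\E(\tau)\le C(\E_\ini+\Lambda),\qquad
\Lambda=\max\Big\{a,\nu,\omega,\lambda,\frac\nu{\sqrt a},\frac\omega a,\Big(\frac a{\sqrt{\nu^3\lambda}}\Big)^{1/3}\Big\}.
\end{equation}
He remarked that ``it seems hard to remove the path dependence of the limit process''. The error in \eqref{old} is never smaller than $\nu^{1/11}$, because $\Lambda^{11/2}\ge\frac{\nu^2}a\cdot\frac a{\sqrt{\nu^3\lambda}}\cdot\sqrt\lambda=\sqrt\nu$.

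Feireisl, Klingenberg and Markfelder \cite[Theorem 3.1]{FKM} removed the damping. For viscosities of linear growth they prove convergence, with no stated rate, when $\lambda=0$, $a\approx\nu^2$, $\omega=o(a^{3/4})$, and the data are bounded with density and temperature bounded away from zero. They also treat other adiabatic exponents and sublinear viscosities, which we do not consider. To our knowledge these are the best results for weak solutions and general Euler flows. Both force
\[
\omega=o(\nu^{3/2}),\qquad \nu^2\lesssim a=o(\nu^{3/2}).
\]
In particular, the Prandtl number $\nu/\omega$ must tend to infinity.

There are related results in other settings. Y.~Wang \cite{W} proved convergence with rates for \emph{strong} solutions, using uniform conormal estimates. Conditional results for no-slip walls are in \cite{WZ,FKM}. Faile, Lacroix-Violet and Vasseur \cite{FLV} treat Euler flows of constant velocity and pressure, for adiabatic exponents above $2$, in an iterated limit. The $L^2$ error $\nu^{3/4}$ is familiar from incompressible slip boundary layers \cite{IS}.

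\section{New results}

Let $M$ bound the $C^1$ norms of $r,\Theta,U,1/r,1/\Theta$. We allow two levels of regularity.
\begin{itemize}
\item $m=1$: no further assumption.
\item $m=3/2$: in addition, $\|(\Theta,U)\|_{L^\infty(0,T;H^2)}\le M$. This holds for the Euler flows of \cite{F}.
\end{itemize}
Set
\[
\delta=\E_\ini+\nu^m+\omega^m+|a-b|^2+\lambda^2 .
\]

\begin{theorem}[Convergence rate]\label{T1}
Let $K\ge1$. There are $\ep_*,C>0$, depending only on $K,M,T,\Omega$ and the constitutive functions, with the following property. Suppose that $\delta\le\ep_*$ and that both of the following conditions hold:
\begin{gather}
\nu\le K\sqrt a\qquad\text{or}\qquad\nu^3\delta^{4/3}\le\ep_*\omega^2;\tag{V}\label{V}\\
a\delta^{4/3}\le\ep_*\nu^2\qquad\text{or}\qquad a\delta\le\ep_*\sqrt{\nu^3\lambda}\qquad\text{or}\qquad a^{5/4}\delta^{4/3}\le\ep_*\nu\omega.\tag{R}\label{R}
\end{gather}
Then every weak solution satisfies
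\[
\esup_{(0,T)}\E+\int_0^T\Big(\nu\|u-U\|_{H^1}^2+\omega\|\nabla\log(\vt/\Theta)\|_{2}^2\Big)dt\le C\delta .
\]
\end{theorem}

\begin{corollary}\label{C}
{\rm(a)} Suppose that
\begin{equation}\label{region}
\nu\le K\max\{a^{1/2},\omega^{2/3}\},\qquad a\le K\max\{\nu^2,(\nu^3\lambda)^{1/2},(\nu\omega)^{4/5}\}.
\end{equation}
Then $\esup\E\le C\delta$ for all finite-energy data, with no smallness assumption.

{\rm(b)} Let $m=3/2$ and $L\ge1$. There is $a_*>0$, depending only on $L,M,T,\Omega$ and the constitutive functions, such that $\esup\E\le CL\nu^{3/2}$ whenever
\[
\delta\le L\nu^{3/2},\qquad a,\nu\le a_*,\qquad\text{and either }\ \nu^2\le a\ \text{ or }\ \nu^{5/2}\le a_*\omega .
\]
\end{corollary}

If $\Lambda\le1$, then \eqref{region} holds, so part (a) replaces $\Lambda$ in \eqref{old} by
\[
\nu^{3/2}+\omega^{3/2}+a^2+\lambda^2 .
\]
(If $\Lambda>1$, then \eqref{old} is only the energy bound.) Part (a) also contains the regime of \cite{FKM}, and it needs no pointwise bounds on the data. The following regimes are new, and none of them needs damping.
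\begin{itemize}
\item $a\approx\nu^2$, with no relation at all between $\nu$, $\omega$ and $\lambda$.
\item Any fixed Prandtl number, with any $0<a\lesssim\nu^{8/5}$, however small.
\item $a=\omega=\nu$ and $b=0$, if $\E_\ini=O(\nu^{3/2})$.
\item A \emph{fixed} radiation constant $a=b\le a_*$, if $\omega=O(\nu)$ and $\E_\ini=O(\nu^{3/2})$. Here the equation of state does not change along the limit.
\end{itemize}

\begin{theorem}[Optimality]\label{T2}
Let $\partial\Omega$ be smooth. Fix $K,L\ge1$ and an Euler flow with $m=3/2$. There is $c>0$ such that, under the hypotheses of Theorem \ref{T1}, every weak solution has the following properties.

{\rm(a)} If $(\DD U\,n)\times n\not\equiv0$ on $(0,T)\times\partial\Omega$, $\delta\le L\nu^{3/2}$ and $\nu\le c$, then $\esup\E\ge c\nu^{3/2}$.

{\rm(b)} If $\partial_n\Theta<0$ somewhere on $(0,T)\times\partial\Omega$, $\delta\le L\omega^{3/2}$ and $\omega\le c$, then $\esup\E\ge c\omega^{3/2}$.
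\end{theorem}

Our last theorem shows that path dependence cannot be removed from Feireisl's theorem. It uses the following condition, which holds for instance for any ellipsoid with three distinct axes (Section \ref{lemmas}):
\begin{equation}\tag{N}\label{N}
\DD k=0\text{ in }\Omega\ \text{ and }\ k\cdot n=0\text{ on }\partial\Omega\quad\Longrightarrow\quad k=0 .
\end{equation}

\begin{theorem}[Path dependence is necessary]\label{T3}
Let $\Omega$ be smooth and satisfy \eqref{N}. Let $T>0$, let $r_*\in C^\infty(\overline\Omega)$ be positive, and let $\nu_j\to0$ be any sequence in $(0,1]$. There are positive numbers $\ep_j\to0$ and smooth, positive, uniformly bounded densities $\rho_{j,\ini}\to r_*$ in $L^1$ with the following property. If $0<\omega_j\le a_j\le\ep_j$ and $\lambda_j\in[0,1]$, then all weak solutions with data $(\rho_{j,\ini},1,0)$ satisfy
\begin{equation}\label{frozen}
\esup_{(0,T)}\E(\rho_j,\vt_j,u_j\,|\,r_*,1,0)\to0 .
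\end{equation}
In particular, let $r_*$ be nonconstant but constant near $\partial\Omega$. Let $(r,\Theta,U)$ be the classical Euler flow with $b=0$ and data $(r_*,1,0)$, and let $T$ be smaller than its life span. Then $\E_\ini\to0$, but for a.e.\ small $\tau>0$
\[
\liminf_{j\to\infty}\E(\rho_j,\vt_j,u_j\,|\,r,\Theta,U)(\tau)\ge\frac12\int_\Omega r_*|U(\tau)|^2>0 .
\]
\end{theorem}

These data satisfy the hypotheses of \cite[Theorem 3.1]{F} uniformly in $j$. Hence, for every admissible constitutive law, \eqref{old} becomes false if $\Lambda$ is replaced by any function that tends to zero as $(a,\nu,\omega,\lambda)\to0$.

We do not claim that \eqref{V} and \eqref{R} describe the largest region of convergence. The thresholds $\ep_j$ are not explicit. The data in Theorem \ref{T3} are close to vacuum on small sets, so the theorem does not decide what happens for uniformly convergent data.

\section{The relative energy inequality}

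This section follows the method of Dafermos \cite{Da} and Feireisl--Novotn\'y \cite{FN2}. Until the end of Section \ref{upper}, constants depend only on the quantities listed in Theorem \ref{T1}. Put $z=\log(\vt/\Theta)$ and, at each time,
\[
\G=\{x:\rho>0,\ |\log(\rho/r)|\le1,\ |z|\le1\},\qquad\B=\Omega\setminus\G .
\]

\begin{lemma}\label{coer}
We have $e_0\approx\rho\vt+\rho^{5/3}$, $s\ge0$, and
\begin{equation}\label{sb}
\rho(1+s^2)\le Ce_0^{3/5}.
\end{equation}
Moreover, whether or not $(r,\Theta,U)$ solves \eqref{euler},
\begin{equation}\label{co}
E\ge c\big(|w|^2+|\rho-r|^2+|\vt-\Theta|^2\big)\ \text{ on }\G,\qquad
E\ge c\big(1+\rho|w|^2+e_a\big)\ \text{ on }\B .
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses give $P(Z)\approx Z+Z^{5/3}$ and $0\le s(Z)\le C(1+\log^+(1/Z))$. Thus $s^2\le C(1+Z^{-2/5})$. Since $\rho Z^{-2/5}=(\rho\vt)^{3/5}$, the first assertions follow.

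Write $E=\frac12\rho|w|^2+H(\rho,\vt)+a(\vt^4-\frac43\Theta\vt^3+\frac13\Theta^4)$. The last term is at least $\max\{0,\frac a2\vt^4-C\}$. We have $H(r,\Theta)=0$ and, by \eqref{gibbs},
\[
\partial_\vt H=(1-\Theta/\vt)\,\partial_\vt e_0,\qquad\partial_\rho H(\rho,\Theta)=G(\rho,\Theta)-G(r,\Theta).
\]
Here $\partial_\vt e_0>0$ and $\partial_\rho G=\partial_\rho p_0/\rho>0$ for $\rho>0$. Integrating first in $\rho$ and then in $\vt$ gives the quadratic bound on $\G$, and $H\ge c$ on $\B$. Finally, \eqref{sb} gives $H\ge e_0-Ce_0^{3/5}\ge\frac12e_0-C$. Together these bounds prove \eqref{co}.
\end{proof}

Test \eqref{mass} with $\frac12|U|^2-\tilde G$, \eqref{mom} with $U$, and \eqref{ent} with $\Theta$. Combine the results with \eqref{en} and with the identity
\[
\frac d{dt}\int\tilde p_a=\int\big(rD_t\tilde G+\tilde S_aD_t\Theta+\tilde p_a\dv U\big),
\]
which follows from \eqref{gibbs}. For a.e.\ $\tau$ we obtain
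\begin{equation}\label{rei}
\E(\tau)\le y(\tau):=\E_\ini+\int_0^\tau\!\!\int_\Omega(R_1+R_2+R_3+R_4),
\end{equation}
where
\begin{align*}
R_1&=-\rho(w\cdot\nabla U)\cdot w-A_a-B_a\cdot w,&
R_2&=\St:\nabla U-\frac\Theta\vt\,\St:\nabla u,\\
R_3&=-\omega\Theta\kappa(\vt)|\nabla z|^2-\omega\kappa(\vt)\nabla\Theta\cdot\nabla z,&
R_4&=-\lambda u\cdot w,
\end{align*}
and
\[
A_a=(p_a-\tilde p_a)\dv U+(\rho-r)D_t\tilde G+(S_a-\tilde S_a)D_t\Theta,\qquad
B_a=\rho(D_tU+\nabla\tilde G)+S_a\nabla\Theta .
\]
The function $y$ is absolutely continuous, although $\E$ need not be continuous.

\section{Proof of Theorem \ref{T1} and Corollary \ref{C}}\label{upper}

The terms responsible for path dependence are supported in $\B$, whose measure is $O(\E)$. We use this to make them superlinear in $\E$, and then close the estimate by a continuity argument. Define
\begin{gather*}
X=\|w\|_{H^1},\qquad Y^2=\int(1+\vt^3)|\nabla z|^2,\qquad\D=\nu X^2+\omega Y^2+\lambda\|w\|_2^2,\\
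I=\nu\int_\B\vt^2,\qquad J=a\int_\B\vt^3|w| .
\end{gather*}
In Steps 1--4 we work at a fixed time at which $\E\le\ep_0$, where $\ep_0\le1$ is a small constant.

\medskip\noindent\textbf{Step 1: consequences of smallness.}
By \eqref{co},
\begin{equation}\label{bad}
|\B|+a\int_\B\vt^4\le C\E,\qquad
\|w\|_2^2\le C\E+|\B|^{2/3}\|w\|_6^2\le C\E+C\E^{2/3}X^2 .
\end{equation}
On a bounded Lipschitz domain in $\mathbb R^3$ one has the trace-free Korn inequality \cite{Dain}
\begin{equation}\label{korn}
\|v\|_{H^1}\le C(\|\DD v\|_2+\|v\|_2).
\end{equation}
For small $\ep_0$, \eqref{bad} and \eqref{korn} give
\begin{equation}\label{X}
X^2\le C\|\DD w\|_2^2+C\E .
\end{equation}
The function $g=((\vt/\Theta)^{3/2}-5)_+\in H^1$ vanishes on $\G$, and $|\G|\ge|\Omega|/2$ for small $\ep_0$. The Sobolev--Poincar\'e inequality therefore gives $\|g\|_6\le C\|\nabla g\|_2\le CY$. Since $\vt^{3/2}\le C(1+g)$, H\"older's inequality yields
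\begin{equation}\label{hot}
\int_\B\vt^3\le C\E+C\E^{2/3}Y^2,\qquad\int_\B\vt^2\le C\E+C\E^{7/9}Y^{4/3}.
\end{equation}

\medskip\noindent\textbf{Step 2: the terms $R_1$ and $R_4$.}
Fix $(t,x)$ and regard $A_b,B_b$ as functions of $(\rho,\vt)$. Both vanish at $(r,\Theta)$, since $B_b(r,\Theta)=rD_tU+\nabla\tilde p_b$. By \eqref{gibbs} and \eqref{euler}, at that point
\[
dA_b=(D_t\tilde G\,d\rho-D_tr\,dG)+(D_t\Theta\,dS_b-D_t\tilde S_b\,d\vt).
\]
This is the contraction of the two-form $dG\wedge d\rho+d\vt\wedge dS_b=d(de_b)=0$ with the vector $(D_tr,D_t\Theta)$. Hence $dA_b=0$ there. On $\G$ we therefore have
\[
|A_b|\le CE,\quad|B_b|\le CE^{1/2},\quad|A_a-A_b|\le C|a-b|E^{1/2},\quad|B_a-B_b|\le C|a-b| .
\]
On $\B$, Lemma \ref{coer} gives $|A_a|\le CE$ and
\[
|B_a\cdot w|\le C\rho(1+s)|w|+Ca\vt^3|w|\le CE+Ca\vt^3|w| .
\]
Next, $R_4\le-\lambda|w|^2+C\lambda|w|$. The last term is at most $C(\lambda^2+E)$ on $\G$, and at most $\frac\lambda2|w|^2+CE$ on $\B$. Thus
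\begin{equation}\label{R14}
\int(R_1+R_4)\le-\frac\lambda2\|w\|_2^2+C(\E+\delta+J).
\end{equation}

\medskip\noindent\textbf{Step 3: the terms $R_2$ and $R_3$.}
Put $\TT=\mathbb A(\Theta)\nabla U$. We claim that
\begin{equation}\label{R2}
R_2/\nu\le-c|\DD w|^2-\TT:\nabla w+C|\vt-\Theta|(1+|\nabla w|).
\end{equation}
Where $\vt\ge\Theta/2$, expand
\[
\frac{R_2}\nu=-\frac\Theta\vt\mathbb A(\vt)\nabla w:\nabla w
+\Big(1-\frac{2\Theta}\vt\Big)\mathbb A(\vt)\nabla U:\nabla w
+\Big(1-\frac\Theta\vt\Big)\mathbb A(\vt)\nabla U:\nabla U .
\]
In this range the operators $(1-2\Theta/\vt)\mathbb A(\vt)+\mathbb A(\Theta)$ and $(1-\Theta/\vt)\mathbb A(\vt)$ are locally Lipschitz in $\vt$, grow at most linearly, and vanish at $\vt=\Theta$. So they are $O(|\vt-\Theta|)$, and \eqref{R2} follows. Where $\vt<\Theta/2$, the Cauchy--Schwarz inequality for the nonnegative form $\mathbb A(\vt)$ gives
\[
R_2/\nu\le-\mathbb A(\vt)\nabla u:\nabla u+C\le-c|\DD w|^2+C .
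\]
This implies \eqref{R2}, because $|\vt-\Theta|\ge c$ there.

Let $\zeta=\max\{-1,\min\{z,1\}\}$, so that $\zeta^2\le CE$. Where $|z|\le1$ we have $|\kappa(\vt)-\kappa(\Theta)|\le C|\zeta|$. Elsewhere $\nabla\zeta=0$ and $\zeta^2=1$. Young's inequality on each of these sets gives
\begin{equation}\label{R3}
R_3/\omega\le-\tfrac12\Theta\kappa(\vt)|\nabla z|^2-\kappa(\Theta)\nabla\Theta\cdot\nabla\zeta+C\zeta^2+C\vt^31_\B .
\end{equation}

The linear terms in \eqref{R2} and \eqref{R3} satisfy, for every $\ep>0$,
\begin{equation}\label{lin}
\nu\Big|\int\TT:\nabla w\Big|+\omega\Big|\int\kappa(\Theta)\nabla\Theta\cdot\nabla\zeta\Big|
\le\ep\D+C_\ep(\E+\nu^m+\omega^m).
\end{equation}
For $m=1$ this is Young's inequality. For $m=3/2$, the fields $\TT$ and $\kappa(\Theta)\nabla\Theta$ are bounded in $H^1$. Integrate by parts and use \eqref{bad} together with $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|_2\|v\|_{H^1}$. This gives
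\begin{align*}
\Big|\int\TT:\nabla w\Big|&\le C\|w\|_2^{1/2}X^{1/2}\le C\big(\E^{1/4}X^{1/2}+\E^{1/6}X\big)\le\ep X^2+C_\ep\E^{1/3},\\
\Big|\int\kappa(\Theta)\nabla\Theta\cdot\nabla\zeta\Big|&\le C\E^{1/4}(Y+\E^{1/2})^{1/2}\le\ep Y^2+C_\ep\E^{1/3}.
\end{align*}
Since $\nu\E^{1/3}\le\nu^{3/2}+\E$, and likewise for $\omega$, we obtain \eqref{lin}.

By \eqref{co}, the last term of \eqref{R2} satisfies
\[
\nu\int|\vt-\Theta|(1+|\nabla w|)\le\ep\nu X^2+C_\ep(\E+\nu^2+I).
\]
By \eqref{hot}, the last term of \eqref{R3} contributes at most $C\E+C\ep_0^{2/3}\omega Y^2$. Now use \eqref{X}, fix $\ep$ and $\ep_0$ small, and add \eqref{R14}. After adding $I+J$ to both sides, we arrive at
\begin{equation}\label{basic}
y'+c_1\D+I+J\le C_1(\E+\delta+I+J).
\end{equation}

\medskip\noindent\textbf{Step 4: the terms $I$ and $J$.}
From \eqref{bad} and \eqref{hot}, respectively,
\begin{equation}\label{I}
I\le C\frac\nu{\sqrt a}\,\E,\qquad\qquad
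I\le C\E+C\Big(\frac{\nu^3\E^{4/3}}{\omega^2}\Big)^{1/3}(\E+\D).
\end{equation}
We estimate $J$ in three ways, using $\|\vt\|_{L^4(\B)}\le C(\E/a)^{1/4}$. First,
\begin{equation}\label{J1}
J\le a\|\vt\|_{L^4(\B)}^3|\B|^{1/12}\|w\|_6\le Ca^{1/4}\E^{5/6}X
\le C\Big(\frac{a\E^{4/3}}{\nu^2}\Big)^{1/4}(\E+\D).
\end{equation}
Second, if $\lambda>0$, the interpolation used in \cite{F} gives
\begin{equation}\label{J2}
J\le a\|\vt\|_{L^4(\B)}^3\|w\|_4\le Ca^{1/4}\E^{3/4}X^{3/4}\|w\|_2^{1/4}
\le C\Big(\frac{a\E}{\sqrt{\nu^3\lambda}}\Big)^{1/4}(\E+\D).
\end{equation}
Third, we have $\vt^3\le C(1+g\vt^{3/2})$ and $\frac16+\frac38+\frac7{24}+\frac16=1$. Hence
\begin{align}
J&\le Ca\Big(|\B|^{5/6}+\|g\|_6\|\vt\|_{L^4(\B)}^{3/2}|\B|^{7/24}\Big)\|w\|_6\notag\\
&\le Ca^{5/8}\E^{2/3}(\E^{1/6}+Y)X
\le C\Big(\frac{a^{5/4}\E^{4/3}}{\nu\omega}\Big)^{1/2}(\E+\delta+\D).\label{J3}
\end{align}
The last step uses $\omega\E^{1/3}\le\omega^{3/2}+\E\le\delta+\E$.

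\medskip\noindent\textbf{Step 5: continuity argument.}
Let $N\ge1$ and $\ep_*\le1$, and suppose that $\E\le N\delta\le\ep_0$. By \eqref{V}, \eqref{R} and \eqref{I}--\eqref{J3},
\[
I+J\le C_2\E+C_2N\ep_*^{1/4}(\E+\delta+\D),
\]
where $C_2$ does not depend on $N$ or $\ep_*$. Set $C_3=C_1(1+C_2)+1$ and $N=3\exp(C_3T)$. Then choose $\ep_*$ so that
\[
N\ep_*\le\ep_0,\qquad C_1C_2N\ep_*^{1/4}\le\min\{1,c_1/2\}.
\]
By \eqref{rei} and \eqref{basic}, at almost every time at which $y\le N\delta$,
\[
y'+\tfrac{c_1}2\D+I+J\le C_3(y+\delta).
\]
Since $y(0)\le\delta$, Gronwall's lemma gives $y\le2\delta\exp(C_3T)<N\delta$ on any initial interval on which $y\le N\delta$. As $y$ is continuous, this bound holds on $[0,T]$. Integrating the differential inequality and using $y\ge0$, we conclude that
\begin{equation}\label{full}
\esup_{(0,T)}\E+\int_0^T(\D+I+J)\,dt\le C\delta .
\end{equation}
This proves Theorem \ref{T1}.\qed

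\begin{proof}[Proof of Corollary \ref{C}]
(a) Under \eqref{region}, the hypotheses of Theorem \ref{T1} hold once $\delta$ is below a positive threshold determined by $K$ and $\ep_*$. By Lemma \ref{coer}, $1+\E\approx1+\int(\frac12\rho|u|^2+e_a)$. Above the threshold, \eqref{en} therefore gives $\E\le C(1+\E_\ini)\le C\delta$.

(b) Here $\delta^{4/3}\le L^{4/3}\nu^2$. For small $a_*$ we get $\delta\le\ep_*$, condition \eqref{V} with $K=1$, and the first alternative in \eqref{R}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $\E_*=\esup\E$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Fix $0\le\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. For small $\ell>0$ we use test functions
\[
\phi=\psi\,\chi(d/\ell),
\]
where $\psi$ is a fixed smooth function or vector field, compactly supported in $t\in(0,T)$. Since $|U\cdot\nabla d|\le Cd$ near the boundary,
\[
|\phi|+|D_t\phi|+\ell|\nabla\phi|\le C1_{\{d<\ell\}} .
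\]
Constants denoted by $C$ may now depend on $\psi$, but not on $\ell$.

\medskip\noindent\textbf{(a)} The tangential part of $\TT n$ is not identically zero. We can therefore choose $\psi$ with $\psi\cdot\nabla d=0$ near $\partial\Omega$ and
\[
\gamma:=\int_0^T\!\!\int_{\partial\Omega}\TT n\cdot\psi>0 .
\]
Then also $|\dv\phi|\le C1_{\{d<\ell\}}$. Test \eqref{mom} with $\phi$ and \eqref{mass} with $U\cdot\phi$, and use \eqref{euler}:
\begin{multline*}
\iint\St:\nabla\phi=\iint\Big(\rho w\cdot(D_t\phi+w\cdot\nabla\phi)+(p_a-\tilde p_b)\dv\phi\Big)\\
-\iint\big((\rho-r)D_tU+\rho\,w\cdot\nabla U+\lambda u\big)\cdot\phi .
\end{multline*}
The integrands on the right are bounded by $C(E^{1/2}+\delta^{1/2}+E/\ell)1_{\{d<\ell\}}$ on $\G$, and by $C(E+\lambda|w|^2)/\ell$ on $\B$. By \eqref{full}, the right side is at most
\begin{equation}\label{rhs}
C\big(\sqrt{\E_*\ell}+\ell\sqrt\delta+\delta/\ell\big).
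\end{equation}
On the left, $|\St-\nu\TT|\le C\nu(|\nabla w|+E^{1/2})$ on $\G$, and $|\St-\nu\TT|\le C\nu(1+\vt^2+|\nabla w|^2)$ on $\B$. So \eqref{full} gives
\[
\iint|\St-\nu\TT||\nabla\phi|\le C\big(\sqrt{\nu\delta/\ell}+\delta/\ell\big).
\]
Integration by parts gives $\iint\TT:\nabla\phi=\gamma+O(\sqrt\ell)$. Altogether,
\begin{equation}\label{low}
\gamma\nu\le C\big(\sqrt{\E_*\ell}+\delta/\ell+\sqrt{\nu\delta/\ell}+\ell\sqrt\delta+\nu\sqrt\ell\big).
\end{equation}
Take $\ell=\ell_0\sqrt\nu$. The second and third terms contribute at most $C\nu(L/\ell_0+\sqrt{L/\ell_0})$, which is below $\gamma\nu/4$ for a large fixed $\ell_0$. The last two terms are then $O(\nu^{5/4})$. For small $\nu$ we get $\sqrt{\E_*\ell}\ge c\nu$, which proves (a).

\medskip\noindent\textbf{(b)} Put $V=\kappa(\Theta)\nabla\log\Theta$, and choose a scalar $\psi\ge0$ with $\gamma:=-\int_0^T\!\int_{\partial\Omega}\psi\,V\cdot n>0$. The function $\hat s=\tilde S_b/r$ satisfies $D_t\hat s=0$. Test \eqref{ent} with $\phi$ and \eqref{mass} with $\hat s\phi$, and discard $\sigma\phi\ge0$:
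\[
\iint\frac q\vt\cdot\nabla\phi\le\iint\Big(\rho\phi\,w\cdot\nabla\hat s-(S_a-\rho\hat s)(D_t\phi+w\cdot\nabla\phi)\Big).
\]
On $\G$ we have $|S_a-\rho\hat s|\le C(E^{1/2}+\delta^{1/2})$. On $\B$ the integrand on the right is bounded by $C(E+a\vt^3|w|)/\ell$. So the right side is again at most \eqref{rhs}.

On the left, $q/\vt=-\omega\kappa(\vt)(\nabla z+\nabla\log\Theta)$. Thus $|q/\vt+\omega V|$ is bounded by $C\omega(|\nabla z|+E^{1/2})$ on $\G$, and by $C\omega(1+\vt^3)(1+|\nabla z|^2)$ on $\B$. Also $-\iint V\cdot\nabla\phi=\gamma+O(\sqrt\ell)$. Using \eqref{hot} and \eqref{full}, we obtain \eqref{low} with $\omega$ in place of $\nu$, and we conclude as before.\qed

\medskip\noindent\textbf{Example.} In the unit ball put $\xi=x_1^2+x_2^2$, $U=\xi(-x_2,x_1,0)$ and $\Theta=2-\xi$. Define $r(\xi)$ by
\[
p_0(r,\Theta)=\pi(\xi),\qquad2\pi'=r\xi^2,\qquad\pi(0)=1 .
\]
This equation is solvable on $[0,1]$, because $p_0(\cdot,\Theta)$ is invertible and $r\le C\pi^{3/5}$. The result is a stationary Euler flow with $b=0$. On the sphere, $\DD U\,n=U$ and $\partial_n\Theta=-2\xi$, so both boundary hypotheses of Theorem \ref{T2} hold. With $\E_\ini=0$, $\lambda=0$ and $a=\nu^2$, every weak solution therefore satisfies
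\[
\esup\E\approx\nu^{3/2}+\omega^{3/2}\qquad\text{for all small }\nu,\omega .
\]

\section{Two lemmas}\label{lemmas}

On a connected open subset of $\mathbb R^3$, the solutions of $\DD k=0$ are the conformal Killing fields
\[
k=k_0+Ax+\alpha x+2(k_1\cdot x)x-|x|^2k_1,\qquad A^t=-A;
\]
see \cite{Dain}. Let us verify \eqref{N} for $\Omega=\{x\cdot Qx<1\}$, where $Q$ is diagonal with distinct positive entries. Split the boundary condition $k\cdot Qx=0$ into its even and odd parts and homogenize. This gives the polynomial identities
\[
(Ax+\alpha x)\cdot Qx=0,\qquad\big((Qk_0+2k_1)\cdot x\big)(x\cdot Qx)=|x|^2\,(Qk_1\cdot x).
\]
The first forces $\alpha=0$ and $A=0$. In the second, the irreducible polynomial $|x|^2$ does not divide $x\cdot Qx$, so both linear factors vanish. Hence $k=0$.

\begin{lemma}\label{trace}
Let $\Omega$ be smooth and satisfy \eqref{N}. Let $W$ be obtained from $\Omega$ by removing finitely many disjoint closed balls contained in $\Omega$. Then for all $v\in H^1(\Omega;\mathbb R^3)$ with $v\cdot n=0$ on $\partial\Omega$,
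\[
\|v\|_{H^1(\Omega)}\le C\|\DD v\|_{L^2(\Omega)},\qquad\|v\|_{L^1(\partial W)}\le C_W\|\DD v\|_{L^1(W)} .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{korn}, \eqref{N} and Rellich's theorem. For the second we use \cite[Theorem 1.1]{BDG}, applied to $\DD$ in dimension three. It states that on a bounded Lipschitz domain
\begin{equation}\label{bdg}
\|v\|_{L^1(\partial W)}\le C\big(\|v\|_{L^1(W)}+\|\DD v\|_{L^1(W)}\big)
\end{equation}
for smooth $v$, and hence for $v\in H^1(W)$. It remains to prove $\|v\|_{L^1(W)}\le C\|\DD v\|_{L^1(W)}$.

If this fails, there are admissible $v_j$ with $\|v_j\|_{L^1(W)}=1$ and $\|\DD v_j\|_{L^1(W)}\to0$. By \eqref{bdg}, the measures $\DD(1_Wv_j)$ on $\mathbb R^3$ have bounded mass. Let $\Gamma$ be the fundamental solution of the Lam\'e operator $\dv\DD=\frac12\Delta+\frac16\nabla\dv$. Then $1_Wv_j=\nabla\Gamma*\DD(1_Wv_j)$, and $\nabla\Gamma=O(|x|^{-2})$ is locally integrable. By the Kolmogorov--Riesz theorem, a subsequence of $v_j$ converges in $L^1(W)$. Since $W$ is connected, the limit is a nonzero conformal Killing field $k$. Applying \eqref{bdg} to $v_j-k$ shows that $k\cdot n=0$ on $\partial\Omega$. This contradicts \eqref{N}.
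\end{proof}

We shall renormalize densities in $L^{5/3}$ along an $H^1$ velocity field, whereas the DiPerna--Lions theory \cite{DL} requires $L^2$. Bru\'e, Colombo and De Lellis \cite{BCD} showed by a Lagrangian method that positivity gives uniqueness beyond the DiPerna--Lions range. We use positivity in a direct commutator estimate, which allows a source term and an unbounded divergence.

\begin{lemma}\label{renorm}
Let $u\in L^2(0,T;H^1(\Omega))$, $0\le f\in L^{5/3}_{t,x}$ and $\varsigma\in L^1_{t,x}$. Suppose that $\partial_tf+\dv(fu)\ge\varsigma$ in distributions on $(0,T)\times\Omega$. Let $\beta(f)=f/(f+\alpha)$ with $\alpha>0$. Then
\begin{equation}\label{ren}
\partial_t\beta(f)+\dv(\beta(f)u)+\big(f\beta'(f)-\beta(f)\big)\dv u\ge\beta'(f)\varsigma .
\end{equation}
If equality holds in the hypothesis, then it holds in \eqref{ren}.
\end{lemma}

\begin{proof}
We work on compact subsets. A subscript $\ep$ denotes spatial mollification with the standard kernel $\Phi(x)=c\exp(-1/(1-|x|^2))1_{\{|x|<1\}}$, which satisfies $|\nabla\Phi|\le C\Phi^{7/12}$. Put
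\[
\mathcal R_\ep[f]=u\cdot\nabla f_\ep-\dv(fu)_\ep
=\ep^{-4}\int f(x')\,(u(x)-u(x'))\cdot\nabla\Phi\Big(\frac{x-x'}\ep\Big)dx' .
\]
Since $\beta'>0$, the chain rule gives
\begin{equation}\label{moll}
\partial_t\beta(f_\ep)+\dv(\beta(f_\ep)u)-\beta(f_\ep)\dv u\ge\beta'(f_\ep)\big(\varsigma_\ep+\mathcal R_\ep[f]\big).
\end{equation}
To justify this, mollify the inequality $\partial_tf_\ep\ge\varsigma_\ep-\dv(fu)_\ep$ in time. Its right side is locally integrable, so the time mollification can be removed after applying the chain rule.

Split $f=\min\{f,N\}+f^N$. For the bounded part, the commutator lemma of \cite{DL} gives
\[
\mathcal R_\ep[\min\{f,N\}]\to-\min\{f,N\}\dv u\quad\text{in }L^1_{\rm loc}.
\]
Let $\langle\cdot\rangle$ denote the average over the ball of radius $\ep$ about $x$. Use $0\le f^N\le f$ and H\"older's inequality with exponents $\frac{12}7,4,6$:
\[
|\mathcal R_\ep[f^N]|\le Cf_\ep^{7/12}\,\big\langle(f^N)^{5/3}\big\rangle^{1/4}\,\Xi_\ep,\qquad
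\Xi_\ep(x)=\ep^{-1}\big\langle|u(x)-u|^6\big\rangle^{1/6}.
\]
The Sobolev--Poincar\'e inequality gives $\Xi_\ep\le\ep^{-1}|u-\langle u\rangle|+C\langle|\nabla u|^2\rangle^{1/2}$. Hence the local $L^2_{t,x}$ norm of $\Xi_\ep$ is at most $C\|\nabla u\|_{L^2_{t,x}}$. The factor $\beta'(f_\ep)f_\ep^{7/12}$ is bounded. Therefore, uniformly in $\ep$,
\[
\|\beta'(f_\ep)\mathcal R_\ep[f^N]\|_{L^1_{\rm loc}}\le C_\alpha\|f^N\|_{L^{5/3}_{t,x}}^{5/12}\|\nabla u\|_{L^2_{t,x}}\to0\qquad(N\to\infty).
\]
Letting $\ep\to0$ and then $N\to\infty$ in \eqref{moll} proves \eqref{ren}. The same argument preserves equalities.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We place the gas in small balls separated by near-vacuum. Deforming the near-vacuum produces entropy. When radiation and heat conduction are negligible, that region can neither store this entropy nor conduct it away. It therefore acts as a rigid wall, as the next proposition shows.

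\begin{proposition}\label{freeze}
Let $\Omega$ be smooth and satisfy \eqref{N}, and fix $\nu>0$. Let $O_1,\dots,O_l$ be balls with disjoint closures in $\Omega$, and let $\rho^\circ=\sum_ir_i1_{O_i}$ with constants $r_i>0$. Let $(\rho_j,\vt_j,u_j)$ be weak solutions with viscosity parameter $\nu$, with $0<\omega_j\le a_j\to0$ and $\lambda_j\in[0,1]$, and with data $(\rho_{j,\ini},1,0)$. Suppose that $\rho_{j,\ini}$ is uniformly bounded and converges to $\rho^\circ$ in $L^1$. Then $\rho_j\to\rho^\circ$ in $C_{\rm weak}([0,T];L^{5/3})$.
\end{proposition}

\begin{proof}
Constants may depend on $\nu$ and $\rho^\circ$, but not on $j$. It suffices to identify the limit along subsequences. Put
\[
W=\Omega\setminus\bigcup_i\overline{O_i},\qquad h(\rho)=(e_0-S_0)(\rho,1).
\]
By the proof of Lemma \ref{coer}, $h$ is convex and continuous on $[0,\infty)$, with $h(0)=0$, $h'=G(\cdot,1)$ and $h\ge c\rho^{5/3}-C$. Moreover $e_a-S_a\ge h(\rho)-a/3$, with equality at $\vt=1$.

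\medskip\noindent\textbf{Step 1: passage to the limit.}
Subtract \eqref{ent} with $\varphi=1$ from \eqref{en}:
\begin{equation}\label{free}
\int h(\rho_j(\tau))+\int_0^\tau\!\!\int\sigma_j\le\int h(\rho_{j,\ini}).
\end{equation}
The total energy is bounded, and $\sigma_j\ge c|\DD u_j|^2$. By Lemma \ref{trace} and \eqref{mass}, along a subsequence
\[
u_j\rightharpoonup u\ \text{ in }L^2_tH^1_x,\qquad\rho_j\to\rho\ \text{ in }C_{\rm weak}([0,T];L^{5/3}),\qquad\rho(0)=\rho^\circ .
\]
Write $S^j=S_{a_j}(\rho_j,\vt_j)$. Its molecular part is bounded in $L^\infty_tL^{5/3}_x$ by \eqref{sb}, and its radiation part is $O(a_j^{1/4})$ in $L^\infty_tL^{4/3}_x$. So we may assume that $S^j$ converges weakly-$*$ in $L^\infty_tL^{4/3}_x$ to some $0\le S\in L^\infty_tL^{5/3}_x$. The conductive entropy flux disappears:
\[
\iint\frac{|q_j|}{\vt_j}\le\Big(\iint\sigma_j\Big)^{1/2}\Big(\iint\omega_j\kappa(\vt_j)\Big)^{1/2}\le C(\omega_ja_j^{-3/4})^{1/2}\to0 .
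\]

Let $0\le\varphi\in C_c^\infty(\Omega)$. The functions $t\mapsto\int S^j\varphi$ are uniformly bounded. By \eqref{ent}, their derivatives are bounded below by a bounded sequence in $L^1(0,T)$. They are therefore bounded in $BV(0,T)$. A diagonal argument gives $S^j(t)\rightharpoonup S(t)$ in $L^{4/3}$ for a.e.\ $t$. Since $L^{4/3}$ embeds compactly in $(H^1)^*$, both $S^j$ and $\rho_j$ converge strongly in $L^2(0,T;(H^1)^*)$. We can thus pass to the limit in $S^ju_j$ and $\rho_ju_j$. It follows that $(\rho,u)$ satisfies \eqref{mass} and that
\begin{equation}\label{limS}
\partial_tS+\dv(Su)\ge c|\DD u|^2 .
\end{equation}
Lower semicontinuity in \eqref{free} and Lemma \ref{trace} give, for a.e.\ $\tau$,
\begin{equation}\label{limh}
\int h(\rho(\tau))+c\int_0^\tau\|u\|_{H^1}^2\le\int h(\rho^\circ).
\end{equation}
Finally, \eqref{sb} gives $S_0\le C\rho^{1/2}e_0^{3/10}$. By the Cauchy--Schwarz inequality,
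\[
\iint_{\{\rho=0\}}S_0(\rho_j,\vt_j)\le C\Big(\iint_{\{\rho=0\}}\rho_j\Big)^{1/2}\to0 .
\]
Hence $S=0$ a.e.\ on $\{\rho=0\}$.

\medskip\noindent\textbf{Step 2: the vacuum cannot shear.}
Apply Lemma \ref{renorm} to \eqref{limS}, multiply by $\alpha$, and let $\alpha\to0$. The left side tends to zero in distributions, because $\beta(S)$ and $S\beta'(S)$ lie in $[0,1]$. On the right, $\alpha\beta'(S)=\alpha^2/(S+\alpha)^2\to1_{\{S=0\}}$ boundedly. Therefore
\begin{equation}\label{rigid}
\DD u=0\quad\text{a.e.\ on }\{\rho=0\}.
\end{equation}

\medskip\noindent\textbf{Step 3: the volume of gas in $W$.}
Let $F(t)=|\{x\in W:\rho(t,x)>0\}|$. By Lemma \ref{renorm},
\[
\partial_t\beta(\rho)+\dv(\beta(\rho)u)=\beta(\rho)^2\dv u .
\]
Weak continuity gives $\int_W\beta(\rho(t))\le\alpha^{-1}\int_W\rho(t)\to0$ as $t\to0$. Test the equation with $1_W\min\{1,\operatorname{dist}(x,\partial W)/\ep\}$ and integrate in time. Let $\ep\to0$ and then $\alpha\to0$. Since $0\le\beta(\rho)\le1_{\{\rho>0\}}$, we obtain for a.e.\ $\tau$
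\[
F(\tau)\le\int_0^\tau\Big(\|u\|_{L^1(\partial W)}+F^{1/2}\|\dv u\|_2\Big)dt .
\]
By Lemma \ref{trace} and \eqref{rigid}, $\|u\|_{L^1(\partial W)}\le C\|\DD u\|_{L^1(W)}\le CF^{1/2}\|u\|_{H^1}$. Thus
\begin{equation}\label{vol}
F(\tau)\le C\int_0^\tau F^{1/2}\|u\|_{H^1}\,dt .
\end{equation}

\medskip\noindent\textbf{Step 4: nothing moves.}
Choose $\varphi\in C^\infty(\overline\Omega)$ with $\varphi=h'(r_i)$ on $O_i$. Subtract from \eqref{limh} the identity \eqref{mass} for this $\varphi$. On $O_i$ the resulting integrand is $h(\rho)-h(r_i)-h'(r_i)(\rho-r_i)$, which is nonnegative. Hence
\[
\int_W\big(h(\rho)-\varphi\rho\big)(\tau)+c\int_0^\tau\|u\|_{H^1}^2\le-\int_0^\tau\!\!\int_W\rho u\cdot\nabla\varphi .
\]
Here $h(\rho)-\varphi\rho\ge c\rho^{5/3}-C1_{\{\rho>0\}}$. Put $\Psi=F+\int_W\rho^{5/3}$, which is a bounded function of time. Since $\rho^{6/5}\le1_{\{\rho>0\}}+\rho^{5/3}$, we have $\|\rho\|_{L^{6/5}(W)}\le\Psi^{5/6}\le C\Psi^{1/2}$. Adding a large multiple of \eqref{vol} now gives
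\[
\Psi(\tau)+\int_0^\tau\|u\|_{H^1}^2\le C\int_0^\tau\Psi^{1/2}\|u\|_{H^1}
\le\frac12\int_0^\tau\|u\|_{H^1}^2+C\int_0^\tau\Psi .
\]
By Gronwall's lemma, $\Psi=0$ and $u=0$. Then \eqref{mass} gives $\rho(t)=\rho^\circ$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $j$. By Vitali's covering theorem, there are finitely many disjoint closed balls in $\Omega$, of radius at most $1/j$, whose complement has measure at most $1/j$. On each ball let $\rho_j^\circ$ equal the value of $r_*$ at the centre, and let $\rho_j^\circ=0$ elsewhere. Then $\rho_j^\circ\to r_*$ in $L^1$.

Apply Proposition \ref{freeze} with $\nu=\nu_j$ and $\rho^\circ=\rho_j^\circ$. Arguing by contradiction, we find $\ep_j\in(0,1/j)$ such that
\begin{equation}\label{last}
\sup_{t\in[0,T]}\Big|\int h'(r_*)\,(\rho(t)-\rho_\ini)\Big|\le\frac1j
\end{equation}
for every weak solution with data $(\rho_\ini,1,0)$ and
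\[
\nu=\nu_j,\qquad\omega\le a\le\ep_j,\qquad0<\rho_\ini\le1+\max r_*,\qquad\|\rho_\ini-\rho_j^\circ\|_1\le\ep_j .
\]
Choose a positive $\rho_{j,\ini}\in C^\infty(\overline\Omega)$ satisfying the last two conditions. By \eqref{en}, \eqref{ent} with $\varphi=1$, and \eqref{last},
\[
\esup_{(0,T)}\E(\rho_j,\vt_j,u_j\,|\,r_*,1,0)\le\E_\ini+\frac1j .
\]
Since $\rho_{j,\ini}\to r_*$ in $L^1$ with a uniform bound,
\[
\E_\ini=\int\big(h(\rho_{j,\ini})-h(r_*)-h'(r_*)(\rho_{j,\ini}-r_*)\big)\to0 .
\]
This proves \eqref{frozen}.

Now let $r_*$ be nonconstant but constant near $\partial\Omega$. The data $(r_*,1,0)$ satisfy all compatibility conditions, so a local classical Euler flow exists \cite{S}. It has $\partial_tU(0)=-\nabla p_0(r_*,1)/r_*\not\equiv0$, so $U(\tau)\not\equiv0$ for small $\tau>0$. By \eqref{frozen} and Lemma \ref{coer}, $\rho_j\to r_*$ and $\rho_j|u_j|^2\to0$ in $L^\infty_tL^1_x$. Hence, for a.e.\ $\tau$,
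\[
\E(\rho_j,\vt_j,u_j\,|\,r,\Theta,U)(\tau)\ge\frac12\int\rho_j|u_j-U|^2(\tau)\longrightarrow\frac12\int r_*|U(\tau)|^2 .\qedhere
\]
\end{proof}

\end{document}
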